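\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{\bf A Short Proof of the Regularity Theorem for an Abstract System of Coupled Hyperbolic and Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hao, Liu and Yong determined for which $(\alpha,\beta)\in[0,1]^2$ the semigroup of the system
\[
u_{tt}=-Au+\gamma A^\alpha w,\qquad w_t=-\gamma A^\alpha u_t-kA^\beta w
\]
is analytic, of Gevrey class, or not differentiable, and they found the sharp Gevrey orders. We derive their whole theorem from one inequality for dissipative $3\times3$ matrices and Vieta's formulas for one cubic. The argument is the same in all parameter regions and uses no resolvent estimate. It also gives sharpness without assuming that $A$ has eigenvalues.
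\end{abstract}

\section{Introduction}

Let $A$ be an unbounded self-adjoint operator on a complex Hilbert space $H$, positive definite in the sense that $s_0=\inf\sigma(A)>0$. Fix real numbers $\gamma\ne0$, $k>0$ and $\alpha,\beta\in[0,1]$. This paper concerns the smoothing properties of the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&u_{tt}=-Au+\gamma A^\alpha w,\\
&w_t=-\gamma A^\alpha u_t-kA^\beta w,\\
&u(0)=u_0,\quad u_t(0)=v_0,\quad w(0)=w_0.
\end{aligned}\right.
\end{equation}
The energy space is $\cH=\cD(A^{1/2})\times H\times H$, normed by
\[
\|(u,v,w)\|_\cH^2=\|A^{1/2}u\|^2+\|v\|^2+\|w\|^2 .
\]
For $U=(u,u_t,w)^T$ the system reads $U'=\cA_{\alpha,\beta}U$, where $\cA_{\alpha,\beta}$ is the closure of
\begin{equation}\label{gen}
\begin{pmatrix}0&I&0\\-A&0&\gamma A^\alpha\\0&-\gamma A^\alpha&-kA^\beta\end{pmatrix}
\quad\text{on}\quad
\cD(A)\times\cD(A^{\alpha\vee\frac12})\times\cD(A^{\alpha\vee\beta}).
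\end{equation}
Here $\vee$ and $\wedge$ denote maximum and minimum. This operator generates a contraction semigroup (\cite{ABB}; see also the proof of Lemma \ref{red}). We use the same notions of regularity as \cite{HLY}.

\begin{definition}
A $C_0$-semigroup $e^{\cA t}$ on $\cH$ is called

(i) \emph{analytic} if it extends to a strongly continuous semigroup on some sector $\{|\arg t|<\vartheta\}\cup\{0\}$, holomorphic away from $0$;

(ii) \emph{of Gevrey class $\delta>1$} if it is infinitely differentiable for $t>0$ and, given a compact set $\cK\subset(0,\infty)$ and $\theta>0$, one can find $K$ with
\begin{equation}\label{gev}
\|\cA^ne^{\cA t}\|\le K\theta^n(n!)^\delta,\qquad t\in\cK,\ n\ge0;
\end{equation}

(iii) \emph{differentiable} if all its orbits are differentiable on $(0,\infty)$.
\end{definition}

The subject goes back to the work of Chen and Russell \cite{CR} on a single elastic equation with structural damping. The analytic and Gevrey ranges for that equation were found by Chen and Triggiani \cite{CT1,CT2}. Russell \cite{R} proposed the study of indirectly damped systems such as \eqref{sys}, and the stability of \eqref{sys} was analyzed in \cite{ABB,HL}. The results on regularity involve the following subsets of $[0,1]^2$:
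\[
\begin{aligned}
R_1&=\{\alpha\le\beta\le2\alpha-\tfrac12\},\\
R_2&=\{(2\alpha-\tfrac12)\vee\tfrac12<\beta<2\alpha\},\\
R_3&=\{0\le1-2\alpha<\beta\le\tfrac12\}\setminus\{(\tfrac12,\tfrac12)\},\\
R_4&=\{0<2\alpha-1\le\beta<\alpha\},\\
R_5&=\{0<\beta<2\alpha-1\},\\
R_6&=[0,1]^2\setminus(R_1\cup\dots\cup R_5).
\end{aligned}
\]

\begin{itemize}
\item In 1996, Mu\~noz Rivera and Racke \cite{MR} obtained $C^\infty$ smoothing for $|1-2\alpha|<\beta<2\alpha$.
\item In 1998, Liu and Yong \cite{LY} proved analyticity in $R_1$ and Gevrey regularity in $R_2$. An $L^p$ version of the former is due to Denk and Racke \cite{DR}.
\item In 2014, Hao, Liu and Yong \cite{HLY} settled the whole square. They bound the resolvent by four separate contradiction arguments, each with its own multipliers. For the negative statements they expand Cardano's formula in five cases.
\item In 2021, Kuang, Liu and Fern\'andez Sare \cite{KLF} treated the system with an added inertial term, for $\beta\ge2\alpha-1$. Their sharpness results also rest on a detailed spectral analysis.
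\end{itemize}

Our purpose is to give a short proof of the main theorem of \cite{HLY}, in the following form.

\begin{theorem}\label{main}
Put
\[
\mu=\mu(\alpha,\beta)=\begin{cases}
1&\text{in }R_1,\\
2\,[(2\alpha-\beta)\wedge(2\alpha+\beta-1)]&\text{in }R_2\cup R_3,\\
\beta/\alpha&\text{in }R_4\cup R_5.
\end{cases}
\]

{\rm(i)} In $R_1$, the semigroup $e^{\cA_{\alpha,\beta}t}$ is analytic.

{\rm(ii)} In $R_2\cup R_3\cup R_4\cup R_5$, it is of Gevrey class $\delta$ for every $\delta>1/\mu$. This is sharp: the requirement \eqref{gev} fails for every $\delta\le1/\mu$, and the semigroup is not analytic.

{\rm(iii)} In $R_6$, it is not differentiable.
\end{theorem}

This is slightly more than is proved in \cite{HLY}. There $A$ is assumed to have eigenvalues tending to infinity, both for sharpness and in the proof of (iii), and the endpoint $\delta=1/\mu$ is not decided.

The spectral theorem replaces $\cA_{\alpha,\beta}$ by $3\times3$ matrices $M(s)$, $s\in\sigma(A)$. This step is standard; see \cite{GGH} for the damped elastic equation, and \cite{DR,LC} for \eqref{sys} in Fourier variables. The matrices are not normal and their entries grow at different rates. Two facts deal with this.

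\begin{itemize}
\item For a dissipative matrix $M$, the eigenvalues alone control $\|Me^{Mt}\|$, with an absolute constant. We need no information on eigenvectors or on gaps between eigenvalues.
\item Every non-real eigenvalue of $M(s)$ has real part of order $-s^\xi$ and modulus of order $s^\eta$, where
\begin{equation}\label{exp}
m=\tfrac12\vee\alpha\vee\beta,\qquad
\xi=2\alpha+\beta-2m,\qquad
\eta=\tfrac12\vee(2\alpha-m).
\end{equation}
The real eigenvalues need not be located.
\end{itemize}

The regions appear only when these formulas are evaluated:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|}\hline
Region&$m$&$\xi$&$\eta$&Regularity\\ \hline\hline
$R_1$&$\beta$&$2\alpha-\beta$&$2\alpha-\beta$&analytic\\ \hline
$R_2$&$\beta$&$2\alpha-\beta$&$1/2$&Gevrey, $\delta>\eta/\xi$\\ \hline
$R_3$&$1/2$&$2\alpha+\beta-1$&$1/2$&Gevrey, $\delta>\eta/\xi$\\ \hline
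$R_4\cup R_5$&$\alpha$&$\beta$&$\alpha$&Gevrey, $\delta>\eta/\xi$\\ \hline
$R_6$&&$\le0$&$\ge1/2$&not differentiable\\ \hline
\end{tabular}
\end{center}

The proof of the first fact borrows devices of Kreiss \cite{K} and of Davies and Simon \cite{DS}. The proof of the second uses an identity from \cite{HLY}. Remarks \ref{cr1} and \ref{cr2} give the details.

Section 2 deduces Theorem \ref{main} from the two facts, which are proved in Sections 3 and 4.

\section{Proof of the Main Result}

From semigroup theory we need only the following textbook statements; see \cite[Section 2.4]{P} and \cite[Theorem II.4.6]{EN}.

\begin{lemma}\label{std}
Let $e^{\cA t}$ be a $C_0$-semigroup of contractions on $\cH$.

{\rm(i)} It is differentiable if and only if $e^{\cA t}\cH\subseteq\cD(\cA)$ for all $t>0$. It is then infinitely differentiable for $t>0$, and $\cA^ne^{\cA t}=(\cA e^{\cA t/n})^n$ for $n\ge1$.

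{\rm(ii)} If in addition $\sup_{t>0}t\|\cA e^{\cA t}\|<\infty$, it is analytic.
\end{lemma}

From now on $\cA=\cA_{\alpha,\beta}$, and $\mathbb C^3$ carries the Euclidean norm. For $s\ge s_0$ let
\begin{equation}\label{M}
M(s)=\begin{pmatrix}0&a&0\\-a&0&b\\0&-b&-c\end{pmatrix},
\qquad a=s^{1/2},\quad b=\gamma s^\alpha,\quad c=ks^\beta .
\end{equation}
This matrix is \emph{dissipative}, meaning that $M(s)+M(s)^*\le0$.

\begin{lemma}\label{red}
The semigroup $e^{\cA t}$ is differentiable if and only if, for each $t>0$, the function $s\mapsto M(s)e^{M(s)t}$ is bounded on $\sigma(A)$. In that case
\begin{equation}\label{norm}
\|\cA^ne^{\cA t}\|=\sup_{s\in\sigma(A)}\|M(s)^ne^{M(s)t}\|,\qquad t>0,\ n\ge0.
\end{equation}
\end{lemma}

\begin{proof}
By the spectral theorem we may assume that $H=L^2(\Omega)$ and that $A$ is multiplication by a function $\phi:\Omega\to\sigma(A)$ with essential range $\sigma(A)$. Let $F$ be a continuous matrix function on $\sigma(A)$. Multiplication by $F(\phi)$, on its maximal domain in $L^2(\Omega;\mathbb C^3)$, is a closed operator. It is everywhere defined exactly when $F$ is bounded, and its norm is then $\sup\|F\|$.

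The unitary map $(u,v,w)\mapsto(A^{1/2}u,v,w)$ from $\cH$ onto $L^2(\Omega;\mathbb C^3)$ turns \eqref{gen} into a restriction of multiplication by $M(\phi)$. If $Y$ is in the maximal domain, the cut-offs $1_{\{\phi\le N\}}Y$ lie in the domain of this restriction and tend to $Y$ in the graph norm. So $\cA$ becomes multiplication by $M(\phi)$. By dominated convergence, this operator generates the semigroup of multiplications by the contractions $e^{M(\phi)t}$. Now take $F(s)=M(s)^ne^{M(s)t}$ and use Lemma \ref{std}(i).
\end{proof}

Here are the two facts announced in the introduction. We write $X\asymp Y$ when $X/Y$ lies between two positive constants depending only on $\alpha,\beta,\gamma,k,s_0$. The letter $C$ denotes such a constant.

\begin{theorem}\label{mat}
Every dissipative complex $3\times3$ matrix $M$ satisfies
\[
\|Me^{Mt}\|\le21\max_{\lambda\in\sigma(M)}|\lambda|\,e^{t\Re\lambda/2},\qquad t\ge0.
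\]
\end{theorem}

\begin{theorem}\label{eig}
Let $\xi,\eta$ be given by \eqref{exp}.

{\rm(i)} For $s\ge s_0$, every non-real eigenvalue $\lambda$ of $M(s)$ satisfies
\[
-\Re\lambda\asymp s^\xi,\qquad|\lambda|\asymp s^\eta .
\]

{\rm(ii)} If $(\alpha,\beta)\notin R_1$, then $M(s)$ has a non-real eigenvalue for all large $s$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. The exponents.} Cut the square into three pieces.
\begin{itemize}
\item Where $\alpha>\beta\vee\frac12$, we have $\xi=\beta$ and $\eta=\alpha$. The part with $\xi>0$ is $R_4\cup R_5$.
\item On $[0,\frac12]^2\setminus\{(\frac12,\frac12)\}$, we have $\xi=2\alpha+\beta-1$ and $\eta=\frac12$. The part with $\xi>0$ is $R_3$.
\item On the rest, $m=\beta$, $\xi=2\alpha-\beta$ and $\eta=\frac12\vee\xi$. The part with $\xi\ge\frac12$ is $R_1$, and the part with $0<\xi<\frac12$ is $R_2$.
\end{itemize}
Thus $R_6=\{\xi\le0\}$. Elsewhere $\mu=\xi/\eta\in(0,1]$, and $\mu=1$ exactly in $R_1$.

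\medskip
\emph{Step 2. Upper bounds.} Let $\xi>0$. Take $s\in\sigma(A)$, an eigenvalue $\lambda$ of $M(s)$, and $x=-\Re\lambda\ge0$. If $\lambda$ is real, then $|\lambda|=x$. Otherwise $|\lambda|\le Cx^{1/\mu}$, by Theorem \ref{eig}(i). Since $x^pe^{-xt/2}\le(2p/t)^p$ for $p,t>0$, Theorem \ref{mat} and Lemma \ref{red} show that the semigroup is differentiable and
\begin{equation}\label{up}
\|\cA e^{\cA t}\|\le C\big(t^{-1}+t^{-1/\mu}\big),\qquad t>0.
\end{equation}
In $R_1$ we have $\mu=1$, so Lemma \ref{std}(ii) proves (i). In general, for $n\ge1$ and $t$ in a compact set $\cK\subset(0,\infty)$, \eqref{up} and $n^n\le e^nn!$ give
\[
\|\cA^ne^{\cA t}\|\le\|\cA e^{\cA t/n}\|^n\le C_\cK^n\,n^{n/\mu}
\le\big(C_\cK e^{1/\mu}\big)^n(n!)^{1/\mu}.
\]
If $\delta>1/\mu$, then $(n!)^{\delta-1/\mu}$ outgrows every geometric sequence, and \eqref{gev} follows.

\medskip
\emph{Step 3. Lower bounds.} Let $(\alpha,\beta)\notin R_1$. As $A$ is unbounded, we can let $s\to\infty$ within $\sigma(A)$. By Theorem \ref{eig}, $M(s)$ then has an eigenvalue $\lambda$ with $x=-\Re\lambda\asymp s^\xi$ and $|\lambda|\asymp s^\eta\to\infty$. Testing on an eigenvector gives
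\begin{equation}\label{low}
\|M(s)^ne^{M(s)t}\|\ge|\lambda|^ne^{-xt}.
\end{equation}

In $R_6$, $x$ stays bounded. So the right side of \eqref{low} with $n=1$ tends to infinity for each $t>0$, and Lemma \ref{red} proves (iii).

In $R_2\cup\dots\cup R_5$, we have $x\to\infty$. Choose $n=\lceil x\rceil$. Then $|\lambda|\ge\kappa n^{1/\mu}$ with $\kappa>0$ independent of $s$. By \eqref{norm} and \eqref{low} with $t=1$,
\[
\|\cA^ne^{\cA}\|\ge(\kappa/e)^n\,n^{n/\mu}\ge(\kappa/e)^n(n!)^{1/\mu}
\]
for infinitely many $n$. If $\delta\le1/\mu$, this violates \eqref{gev} with $\cK=\{1\}$ and $\theta<\kappa/e$. Since $\mu<1$, it also violates the Cauchy estimates $\|\cA^ne^{\cA}\|\le K^{n+1}n!$ of an analytic semigroup. This finishes (ii).
\end{proof}

\section{Analysis on the Matrix Exponential}

We put $M$ in triangular form and let each component carry half of its own decay rate. A fixed weighted sum of the components is then nonincreasing.

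\begin{proof}[Proof of Theorem \ref{mat}]
Number the eigenvalues $\lambda_j$ of $M$, with multiplicity, so that the numbers $x_j=-\Re\lambda_j$ satisfy $0\le x_1\le x_2\le x_3$. By Schur's theorem, after a unitary change of basis $M$ is upper triangular with diagonal $\lambda_1,\lambda_2,\lambda_3$ in this order. The positive semidefinite matrix $-(M+M^*)$ has the entries $2x_j$ on the diagonal and $-M_{jl}$ above it. Its principal $2\times2$ minors are nonnegative, so
\begin{equation}\label{off}
|M_{jl}|\le2\sqrt{x_jx_l}\le2x_l,\qquad j<l.
\end{equation}

Let $y(t)=e^{Mt}y(0)$, so that $y_j'=\lambda_jy_j+\sum_{l>j}M_{jl}y_l$. Each $|y_j|$ is locally Lipschitz, and by \eqref{off}
\[
|y_j|'\le-x_j|y_j|+2\sum_{l>j}x_l|y_l|\qquad\text{a.e.}
\]
Put $g_j(t)=e^{x_jt/2}|y_j(t)|$. Since $x_j\le x_l$ for $j<l$, we get
\[
g_j'\le-\tfrac12x_jg_j+2\sum_{l>j}x_lg_l\qquad\text{for a.e. }t\ge0.
\]
Hence $E=g_1+4g_2+20g_3$ satisfies
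\[
E'\le-\tfrac12x_1g_1+(2-2)x_2g_2+(2+8-10)x_3g_3\le0 .
\]
By the Cauchy--Schwarz inequality, $E(t)\le E(0)\le\sqrt{417}\,\|y(0)\|\le21\|y(0)\|$. Finally, \eqref{off} and $x_l\le|\lambda_l|$ give
\[
\|My(t)\|\le|\lambda_1||y_1|+3|\lambda_2||y_2|+5|\lambda_3||y_3|
\le E(t)\max_j|\lambda_j|e^{-x_jt/2}.\qedhere
\]
\end{proof}

\begin{remark}\label{cr1}
Davies and Simon \cite[Sections 2 and 6C]{DS} use positivity in a Schur basis, as in \eqref{off}, to bound a resolvent in terms of the distance to the spectrum. Theorem \ref{mat} is a time-domain relative of their estimate. Ordered triangular forms with off-diagonal entries dominated by the $x_j$, and the absorption of these entries by diagonal weights, are familiar from the Kreiss matrix theorem \cite{K}.
\end{remark}

\section{Asymptotic Behavior of Eigenvalues}

The characteristic polynomial of the matrix \eqref{M} is
\[
f(z)=(z+c)(z^2+a^2)+b^2z=z^3+cz^2+(a^2+b^2)z+a^2c .
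\]
We estimate its roots without assuming anything about the relative sizes of $a,b,c$.

\begin{lemma}\label{cub}
Let $a,c>0$, $b\in\mathbb R\setminus\{0\}$ and $L=a\vee|b|\vee c$.

{\rm(i)} If $\lambda$ is a non-real root of $f$ and $d=|\lambda+c|$, then
\begin{equation}\label{three}
\frac L2\le d\le2L,\qquad
-\Re\lambda=\frac{b^2c}{2d^2},\qquad
|\lambda|\le a+\frac{b^2}{d}\le3|\lambda| .
\end{equation}

{\rm(ii)} If all roots of $f$ are real, then $ac\le b^2\le c^2$.
\end{lemma}

\begin{proof}
(i) Let the roots be $\lambda,\bar\lambda,-r$, and put $x=-\Re\lambda$. Since $f>0$ on $[0,\infty)$ and $f<0$ on $(-\infty,-c]$, we have $0<r<c$. Vieta's formulas are
\[
r+2x=c,\qquad|\lambda|^2+2rx=a^2+b^2,\qquad r|\lambda|^2=a^2c .
\]
The first gives $d\ge c-x>c/2$ and $\lambda+c=r-\bar\lambda$. The second then gives
\[
d^2=r^2+2rx+|\lambda|^2=r^2+a^2+b^2 .
\]
Therefore $L/2\le d\le2L$.

Next, evaluate $f(z)=(z+r)(z-\lambda)(z-\bar\lambda)$ at $z=-c$. This yields
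\[
b^2c=(c-r)d^2=2xd^2,
\]
which is the middle relation in \eqref{three}.

Finally, the third Vieta formula and $r<c$ give $|a^2/\lambda|<a<|\lambda|$, while $f(\lambda)=0$ gives $|\lambda+a^2/\lambda|=b^2/d$. Hence $|\lambda|-a\le b^2/d\le2|\lambda|$, and the last part of \eqref{three} follows.

(ii) Any three real numbers satisfy $(p_1+p_2+p_3)^2\ge3(p_1p_2+p_2p_3+p_3p_1)$. Apply this to the roots, and then to their pairwise products:
\[
c^2\ge3(a^2+b^2),\qquad(a^2+b^2)^2\ge3a^2c^2 .
\]
The first inequality gives $b^2\le c^2$ and $a\le c/\sqrt3$. The second then gives $b^2\ge\sqrt3\,ac-a^2\ge2ac/\sqrt3\ge ac$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eig}]
With $a,b,c$ as in \eqref{M}, we have $L\asymp s^m$ for $s\ge s_0$. So \eqref{three} gives
\[
-\Re\lambda\asymp s^{2\alpha+\beta-2m}=s^\xi,\qquad
|\lambda|\asymp s^{1/2}+s^{2\alpha-m}\asymp s^\eta ,
\]
which is (i). Suppose that all eigenvalues of $M(s)$ are real for some arbitrarily large values of $s$. For these $s$, Lemma \ref{cub}(ii) says that
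\[
ks^{\beta+\frac12}\le\gamma^2s^{2\alpha}\le k^2s^{2\beta}.
\]
This forces $\beta+\frac12\le2\alpha\le2\beta$, that is, $(\alpha,\beta)\in R_1$. Thus (ii) holds.
\end{proof}

\begin{remark}\label{cr2}
The middle relation in \eqref{three} appears, as a Vieta formula for a shifted cubic, in the proof of \cite[Theorem 4.4]{HLY}, where the idea is credited to Z.~Kuang. It is used there to recover a real part after Cardano's formula has supplied the leading terms of the roots. The bound $L/2\le d\le2L$ makes those expansions unnecessary. We do not reproduce their leading constants, which play no role in Theorem \ref{main}.
\end{remark}

\end{document}
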